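\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\setlist[enumerate,1]{label=(\roman*)}

\newcommand{\Root}{\mathfrak{Root}}
\newcommand{\Orb}{\mathcal{O}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Num}{\mathrm{N}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\reg}{\mathrm{reg}}

\title{\textbf{Ramification and the dynamical Mordell--Lang problem for non-polarized endomorphisms}}
\author{Claude}
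\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove three results about a Zariski dense orbit of an endomorphism $f$ of a projective variety $X$ of dimension at least two.

(i) In characteristic zero, if the orbit meets an irreducible curve infinitely often, then an iterate of $f$ is polarized, $X$ is rationally connected, and the curve is rational.

(ii) In characteristic zero, if no cohomological Lyapunov multiplier of $f$ is a root of an integer greater than one, then the orbit meets every proper closed subvariety in a finite set.

(iii) In any characteristic, if $f$ is separable and every multiplier that is a root of an integer is simple and different from one, then the orbit meets every curve in a finite set.

Xie and Yang proved finiteness for curves when no multiplier is a root of an integer. As a consequence of (i), the dynamical Mordell--Lang conjecture holds for all endomorphisms of non-rational complex projective surfaces.
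\end{abstract}

\textbf{MSC(2020)}: Primary: 37P55; Secondary: 37P30, 14M22.

\section{Introduction}

The base field $K$ is algebraically closed, and varieties are integral. For an endomorphism $f$ of a variety $X$ and a point $x\in X(K)$, we write $x_n=f^n(x)$ and $\Orb_f(x)=\{x_n\mid n\geq0\}$. Arithmetic progressions may be singletons.

When $\mathrm{char}(K)=0$, the dynamical Mordell--Lang (DML) conjecture predicts that the return set $\{n\mid x_n\in Z\}$ is a finite union of arithmetic progressions for every closed $Z\subseteq X$. For a dense orbit and $Z\neq X$, this means that the return set is finite. The conjecture is known for \'etale maps \cite{BGT10} and for endomorphisms of the affine plane \cite{Xie17}; see \cite{BGT16} for a survey. In positive characteristic the prediction fails, and one asks for which maps it survives.

Let $f$ be a surjective endomorphism of a projective variety $X$ of dimension $N$, and let $A$ be ample. The \emph{dynamical degrees} and the \emph{cohomological Lyapunov multipliers} of $f$ are
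$$
\lambda_i(f)=\lim_{n\to\infty}\big((f^n)^*A^i\cdot A^{N-i}\big)^{1/n},\qquad \mu_i(f)=\lambda_i(f)/\lambda_{i-1}(f).
$$
We have $\mu_1\geq\dots\geq\mu_N>0$. A multiplier is \emph{simple} if it occurs once in this list. We call $f$ \emph{polarized} if $f^*L\equiv qL$ for an ample line bundle $L$ and an integer $q\geq2$. Put $\Root=\{a^{1/n}\mid a,n\in\ZZ_+\}$.

Xie and Yang \cite[Theorem 1.1]{XY} proved, in any characteristic, that a dense orbit meets every curve in a finite set provided that no $\mu_i(f)$ lies in $\Root$. In characteristic zero, our first theorem removes this hypothesis for all but one class of maps.

\begin{theorem}\label{thmA}
Suppose $\mathrm{char}(K)=0$. Let $f$ be a surjective endomorphism of a projective variety $X$ of dimension $N\geq2$. Let $x\in X(K)$ have a dense orbit, and let $C\subseteq X$ be an irreducible curve. If $\Orb_f(x)\cap C$ is infinite, then
\begin{enumerate}
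\item an iterate of $f$ is polarized;
\item $X$ is rationally connected and $C$ is rational.
\end{enumerate}
In particular, $\Orb_f(x)\cap C$ is finite whenever $\mu_1(f)\neq\mu_N(f)$.
\end{theorem}

There is no assumption on the singularities of $X$; rational connectedness refers to a resolution. Under (i), all the multipliers equal a single element of $\Root$. So Theorem \ref{thmA} contains the theorem of Xie and Yang in characteristic zero. It also covers maps with integral multipliers, maps that are not cohomologically hyperbolic, and polarized maps of varieties that are not rationally connected. The following consequences concern all orbits.

\begin{corollary}\label{cor}
Suppose $\mathrm{char}(K)=0$.
\begin{enumerate}
\item The DML conjecture holds for every endomorphism of a projective variety and every non-rational irreducible curve.
\item It holds for every endomorphism of a non-rational projective surface.
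\item If it holds for rational curves and endomorphisms of projective spaces, then it holds for all curves and all endomorphisms of projective varieties.
\end{enumerate}
\end{corollary}

Under a hypothesis weaker than that of \cite{XY}, we can replace the curve by any subvariety.

\begin{theorem}\label{thmB}
Suppose $\mathrm{char}(K)=0$. Let $f$ be a surjective endomorphism of a projective variety $X$ such that no $\mu_i(f)$ lies in $\Root\setminus\{1\}$. Then a dense orbit meets every proper closed subset of $X$ in a finite set.
\end{theorem}

Our third theorem allows multipliers in $\Root$ in positive characteristic as well, including powers of the characteristic.

\begin{theorem}\label{thmC}
Let $K$ have any characteristic, and let $f$ be a separable surjective endomorphism of a projective variety $X$ of dimension $N\geq2$. Suppose that every multiplier of $f$ lying in $\Root$ is simple and greater than $1$. Then a dense orbit meets every curve in a finite set.
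\end{theorem}

Simplicity cannot be dropped, by Example \ref{example}. We do not prove the full DML conjecture for curves: the case of a rational curve and a polarized endomorphism of a rationally connected variety is left open, already on $\PP^2$.

\medskip

Here is the strategy. The height argument of \cite{XY} shows that a curve with infinitely many returns is expanded by $f_*$ at a single rate $\alpha$. To go further, we construct a positive curve class $\gamma$ with $f_*\gamma=\alpha\gamma$ and intersect it with the ramification divisor $R$. If $R\cdot\gamma>0$, bend-and-break covers $X$ by rational curves with the same rate, and we pass to the quotient by these curves. If $R\cdot\gamma=0$, then $f$ turns out to be unramified in codimension one on a totally invariant open set. In characteristic zero, such a map has an \'etale cover on a smaller invariant open set, and \cite{BGT10} applies. In arbitrary characteristic, we instead use two intersecting iterates of $C$ to show that $\alpha$ is a repeated multiplier.

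We now compare with other work. Song, Xie and Yang \cite{SXY} show in characteristic zero that the arithmetic degree of a dense orbit is a multiplier. They deduce a DML statement for products whose factors share no multiplier $\geq1$. Split maps of products of curves are treated in \cite{XYZ} and \cite{Zha}; the latter preprint gives a proof for all such maps over $\CC$. Certain regular endomorphisms of affine spaces are treated in \cite{YZ}. Those papers include polarized maps of rational varieties, which Theorem \ref{thmA} does not settle, but they require a special form of the map. Building fibrations from the pull-backs of $R$ is in the spirit of the dynamical Iitaka fibration of Meng and Zhang \cite{MZ}; see also \cite{MMSZZ}. Other borrowed ideas are credited where they are used.

Section 2 contains the preparations, and Section 3 the dichotomy for $R\cdot\gamma$. Theorems \ref{thmA} and \ref{thmB} are proved in Section 4, and Theorem \ref{thmC} in Section 5. Section 6 gives an example and the remaining questions.

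\section{Preparations}

Our statements are unaffected by a change of the algebraically closed field of definition. So we take $K$ uncountable, and $K=\CC$ in characteristic zero. Normalization preserves multipliers and density of orbits, so we assume that $X$ is normal unless stated otherwise.

A surjective endomorphism $f$ is finite. The map $f^*$ is an automorphism of $\Num^1(X)_\RR$ which preserves the nef and pseudo-effective cones, as does its inverse. Hence $(f^*)^j$ and its transpose $f^j_*$ on $\Num_1(X)_\RR$ make sense for $j\in\ZZ$. Fix a very ample $A$. Given $\alpha>0$, put
$$
A_j=(f^*)^jA,\qquad w_j=(1+|j|)^{-3/2},\qquad P_T=\sum_{|j|\leq T}w_j\alpha^{-j}A_j .
$$
The classes $A_j$ and $P_T$ are ample, and $\sum_j w_j<\infty$.

\subsection{Cohomological Lyapunov multipliers}

We use the product formula for dynamical degrees in the following form \cite{DN,Dang,Tru}. Let $\pi:X\to W$ be a surjective morphism of normal projective varieties with $\pi\circ f=g\circ\pi$. Then the multipliers of $f$, counted with repetition, are those of $g$ together with the ratios of consecutive relative degrees. The $i$-th relative degree is $\lim_n(A_n^i\cdot A^{e-i}\cdot X_w)^{1/n}$, where $X_w$ is a general fibre and $e=\dim X_w$. Here $A$ may be any nef class that is ample on the fibres.

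The next lemma rests on Xie's computation of mixed degrees \cite[Section 3]{Xie24}.

\begin{lemma}\label{mixed}
Suppose that exactly $r$ multipliers equal $\alpha$. There is $\eta>0$ such that, for $0\leq k\leq N$ and $T\to\infty$,
$$
A^k\cdot P_T^{N-k}\leq e^{o(T)-\eta T\max(0,k-r)}\,P_T^N .
$$
\end{lemma}

\begin{proof}
For $T\geq n_1\geq\dots\geq n_N\geq-T$ we claim that
\begin{equation}\label{eqmixed}
A_{n_1}\cdots A_{n_N}\leq e^{o(T)}\prod_i\mu_i^{n_i},
\end{equation}
with equality up to $e^{o(T)}$ if the $n_i$ take at most two values. In that case the claim follows from the projection formula and the definition of $\lambda_i$. Otherwise choose $k$ with $n_1>n_k>n_N$ and put $B=A_{n_k}$. The reverse Khovanskii--Teissier inequality for nef classes \cite{Dang,JL} gives
$$
B^N\,(A_{n_1}\cdots A_{n_N})\leq c_N\,(A_{n_1}\cdots A_{n_k}\cdot B^{N-k})\,(B^k\cdot A_{n_{k+1}}\cdots A_{n_N}).
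$$
Each factor on the right involves fewer distinct indices, so \eqref{eqmixed} follows by induction.

Put $\theta_i=|\log(\mu_i/\alpha)|$ and $\Theta=\sum\theta_i$, and choose $\eta>0$ at most every nonzero $\theta_i$. Let $u$ be the number of multipliers greater than $\alpha$. The term $A_T^u\cdot A_{-T}^{N-u}$ shows that $P_T^N\geq e^{\Theta T-o(T)}$. In each of the polynomially many terms of $A^k\cdot P_T^{N-k}$, at least $k$ indices vanish. By \eqref{eqmixed}, each term is at most $e^{o(T)+\Theta T-\eta T\max(0,k-r)}$.
\end{proof}

\subsection{Bounded classes}

\begin{lemma}\label{linear}
Let $u$ be an automorphism of a finite-dimensional real normed space. Suppose that $u$ maps a closed convex cone containing no line onto itself, and let $v\neq0$ lie in the cone. Assume that $\sum_{j\in\ZZ}w_j\|u^jv\|<\infty$, or that $\|u^jv\|=O(1+|j|)$ on $\ZZ$. Then $\|u^jv\|$ is bounded above and away from zero. Moreover, $\frac1n\sum_{0\leq j<n}u^jv$ converges to a nonzero fixed vector in the cone.
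\end{lemma}

\begin{proof}
On the span of the $u^jv$, all eigenvalues have modulus one. Write $u=s(1+\nu)$ there for the Jordan decomposition. The powers of $s$ are relatively compact, and $\|u^jv\|\asymp|j|^a$ for large $|j|$, where $a$ is maximal with $\nu^av\neq0$. The first hypothesis forces $a=0$, and the second forces $a\leq1$. If $a=1$, choose $j\to\infty$ with $s^j\to1$. Then $u^{\pm j}v/j\to\pm\nu v$, so the cone contains a line. Thus $a=0$, and the means converge. The limit is nonzero, because a linear form that is strictly positive on the cone is bounded away from zero on the $u^jv$.
\end{proof}

\begin{definition}
A class $z\in\Num_1(X)_\RR$ is \emph{$\alpha$-bounded} if $\{\alpha^{-j}f^j_*z\mid j\in\ZZ\}$ is bounded.
\end{definition}

These classes form an $f_*$-stable subspace $V_\alpha$, on which $\|f^j_*z\|\asymp\alpha^j\|z\|$ uniformly. Recall also that $A\cdot z\asymp\|z\|$ on effective classes. In particular, the components of an effective $\alpha$-bounded cycle are $\alpha$-bounded.

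\begin{lemma}\label{root}
If some curve is $\alpha$-bounded, then $\alpha\in\Root$.
\end{lemma}

\begin{proof}
The forward images of its class generate an $f_*$-stable lattice, of rank $d$ say. The determinant of $f_*$ on this lattice is an integer of modulus $\alpha^d$.
\end{proof}

\subsection{Factors}

The following construction is the Chow reduction; compare \cite{Nak}.

\begin{lemma}\label{factor}
Let $F\supseteq K$ be a subfield of $K(X)$ that is algebraically closed in $K(X)$ and satisfies $f^*F\subseteq F$. Then there are normal projective varieties $X'$ and $W$ with surjective endomorphisms $f'$ and $g$, and equivariant morphisms
$$
X\xleftarrow{\ \sigma\ }X'\xrightarrow{\ \pi\ }W,
$$
such that $\sigma$ is birational, $\pi$ is surjective and equidimensional, and $K(W)=F$.
\end{lemma}

\begin{proof}
The field $F$ defines a rational fibration with irreducible general fibres. Their closures give a generically injective rational map from the base to the Chow variety of $X$. Let $W$ be the normalization in $F$ of the closure of its image, and let $Z_w$ be the cycle attached to $w\in W$.

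The map $f$ induces a dominant rational self-map $g$ of $W$. For general $w$ we have $f_*Z_w=d\,Z_{g(w)}$ with a constant $d>0$. Push-forward commutes with specialization, so $f_*Z_w=d\,Z_{w'}$ for every $(w,w')$ in the closure of the graph of $g$. This closure is therefore finite and birational over $W$, and so $g$ is a morphism.

Let $X'$ be the normalization of the closed graph of $X\dashrightarrow W$, and let $f'$ be induced by $f\times g$. The fibre over $w$ is finite over the support of $Z_w$, which gives equidimensionality.
\end{proof}

We call these data the \emph{factor} defined by $F$. We allow $W$ to be a point.

\subsection{The height argument}

\begin{definition}
A \emph{return system} $(X,f,x,C)$ consists of a normal projective variety $X$, a surjective endomorphism $f$, a point $x$ with dense orbit, and an irreducible curve $C$ such that $\Orb_f(x)\cap C$ is infinite. We allow $C=X$.
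\end{definition}

In a return system, $\bigcup_{j\geq j_0}f^j(C)$ contains a tail of the orbit, so it is dense for every $j_0$. Apart from its last sentence, the next proposition is essentially \cite[Proposition 3.1]{XY}.

\begin{proposition}\label{height}
In a return system, all eigenvalues of $f_*$ on the span of the classes $f^j_*C$ have the same modulus $\alpha\geq1$. If $\alpha>1$, then $C$ is $\alpha$-bounded.
\end{proposition}

\begin{proof}
Choose a finitely generated field of definition $k$ such that $\Pic(X_k)$ surjects onto $\Num^1(X)$. The divisor class group of $X_k$ is finitely generated \cite{Kahn}, so $\Pic(X_k)_\CC$ is finite-dimensional. We use Moriwaki or Weil heights $h_L$ on $X(k)$ for $L\in\Pic(X_k)_\CC$; see \cite[Sections 2.2 and 2.3]{XY}. They are linear and functorial up to $O(1)$, and $h_A$ satisfies the Northcott property. Let $S=\{n\mid x_n\in C\}$. Along $S$ we have $h_A(x_n)\to\infty$. Comparison with ample classes on $C$ gives
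\begin{equation}\label{eqheight}
h_L(x_n)=\Big(\frac{L\cdot C}{A\cdot C}+o(1)\Big)h_A(x_n)\qquad(n\in S).
\end{equation}

Let $L$ be a generalized eigenvector of $f^*$ with eigenvalue $\lambda$. Put $u_n=h_L(x_n)$ and $\Delta u_n=u_{n+1}-\lambda u_n$. Then $\Delta^mu$ is bounded for some $m$. Summing the recurrence gives the following \cite[Lemma 3.2]{XY}.
\begin{itemize}
\item If $|\lambda|<1$, then $u$ is bounded.
\item If $|\lambda|=1$, then $u_n=O(n^m)$.
\item If $|\lambda|>1$ and $u$ is unbounded, then $u_n\sim cn^b\lambda^n$ with $c\neq0$, where $b$ is maximal with $\Delta^bu$ unbounded.
\end{itemize}
If $L\cdot C\neq0$, then \eqref{eqheight} shows that $|\lambda|=\lim_{n\in S}h_A(x_n)^{1/n}\geq1$. This proves the first assertion.

Suppose $|\lambda|>1$, and put $L'=(f^*-\lambda)L$. If $L'\cdot C\neq0$, then $\Delta u$ is unbounded, and $|u_n|\asymp n|h_{L'}(x_n)|\asymp nh_A(x_n)$ along $S$. This contradicts \eqref{eqheight}. So $L'\cdot C=0$ for every such $L$, and $f_*$ is diagonalizable over $\CC$ on the span in question.
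\end{proof}

We call $\alpha$ the \emph{weight} of the system. In all cases there is an integer $a\geq0$, with $a=0$ if $\alpha>1$, such that
\begin{equation}\label{eqgrowth}
A\cdot f^j_*C\asymp j^a\alpha^j\qquad(j\geq1).
\end{equation}

Return systems pass to factors. Indeed, replace $x$ and $C$ by forward images meeting the locus over which $\sigma$ is an isomorphism. They lift to a return system $(X',f',x',C')$. If $\dim W\geq1$, then the orbit of $\pi(x')$ is dense, so its points are distinct. Hence $\pi(C')$ is a curve, and $(W,g,\pi(x'),\pi(C'))$ is a return system. The three systems have the same weight, since $\sigma_*C'$ and $\pi_*C'$ are nonzero.

\section{The ramification divisor}

In this section $X$ is normal of dimension $N\geq2$, and the characteristic is arbitrary. We first set up curve classes that can be paired with Weil divisors.

A product of $N-1$ classes in $\Num^1(X)_\RR$ defines a linear form on Weil divisors which vanishes on principal divisors. These forms span a finite-dimensional space. Let $\mathcal K$ be the closed convex cone in it generated by products of ample classes. For every prime divisor $B$ there is $c$ such that $0\leq B\cdot\gamma\leq cA\cdot\gamma$ for all $\gamma\in\mathcal K$. So $A\cdot\gamma\asymp\|\gamma\|$ on $\mathcal K$.

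Define $f_*$ by $B\cdot f_*\gamma=f^*B\cdot\gamma$. Since $f_*(f^*Q_1\cdots f^*Q_{N-1})=\deg(f)\,Q_1\cdots Q_{N-1}$, we have $f_*\mathcal K=\mathcal K$. An \emph{$\alpha$-eigenclass} is a nonzero $\gamma\in\mathcal K$ with $f_*\gamma=\alpha\gamma$.

If $f$ is separable, then $K_X\sim f^*K_X+R$, where the ramification divisor $R$ is effective. For an $\alpha$-eigenclass this gives
\begin{equation}\label{eqram}
0\leq R\cdot\gamma=(\alpha-1)(-K_X\cdot\gamma).
\end{equation}
We treat the two cases in turn.

\begin{proposition}\label{positive}
Let $f$ be separable, and let $\gamma$ be an $\alpha$-eigenclass with $\alpha\geq1$ and $R\cdot\gamma>0$. Then $\alpha>1$, and $X$ is covered by $\alpha$-bounded rational curves. Moreover, there is a factor with $\dim W<N$ such that, for a general fibre $X_w$ of $\pi$, the variety $\sigma(X_w)$ is rationally chain connected and all its curves are $\alpha$-bounded. In characteristic zero, $X_w\cong\sigma(X_w)$.
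\end{proposition}

\begin{proof}
By \eqref{eqram}, $\alpha>1$ and $K_X\cdot\gamma<0$. The numbers $P_T\cdot\gamma$ are bounded, so there is $b>0$ with $(-bK_X-P_T)\cdot\gamma>0$ for all $T$. Only finitely many classes of curves $\ell$ satisfy $A\cdot\ell\leq2Nb$. By Lemma \ref{linear}, we can fix $T$ such that $P_T\cdot\ell>2Nb$ for each of these that is not $\alpha$-bounded.

By the definition of $\mathcal K$, some product $\delta$ of very ample classes satisfies $P_T\cdot\delta<b(-K_X\cdot\delta)$. The general complete intersection curves of class $\delta$ lie in $X_\reg$ and cover a dense open set. The Miyaoka--Mori theorem \cite[II.5.8]{Kol} gives, through each point of such a curve, a rational curve $\ell$ with
$$
A\cdot\ell\leq P_T\cdot\ell\leq 2N\,\frac{P_T\cdot\delta}{-K_X\cdot\delta}\leq2Nb .
$$
These curves are $\alpha$-bounded and of bounded degree. Hence there is a covering family of $\alpha$-bounded rational curves.

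Let $\mathcal H$ be a finite collection of such families, each replaced by its closure in the Chow variety. All components of all members are rational and $\alpha$-bounded. By the theorem of Campana and Koll\'ar--Miyaoka--Mori \cite[IV.4.16]{Kol}, there is a proper morphism $q:X^\circ\to W^\circ$ on a dense open subset of $X$ whose fibres are the equivalence classes for connection by $\mathcal H$-chains. The general fibre is irreducible because $X$ is normal. Every curve in it is numerically a linear combination of components of members of $\mathcal H$ \cite[IV.3.13.3]{Kol}, and is therefore $\alpha$-bounded.

Choose $\mathcal H$ with $\dim W^\circ$ minimal. Adding the images under $f$ of the families in $\mathcal H$ does not change the general fibres. So $f$ maps a general fibre into a fibre. Now apply Lemma \ref{factor} to the algebraic closure of $K(W^\circ)$ in $K(X)$.
\end{proof}

\begin{proposition}\label{zero}
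Let $f$ be separable, and let $\gamma$ be an eigenclass with $R\cdot\gamma=0$. Then there is a factor with $\dim W<N$ such that
\begin{enumerate}
\item $\sigma_*\pi^*H\cdot\gamma=0$ for every ample $H$ on $W$;
\item only finitely many prime divisors in $\bigcup_{j\geq0}f^{-j}(\mathrm{Supp}\,R)$ dominate $W$.
\end{enumerate}
\end{proposition}

\begin{proof}
Call a prime divisor $B$ \emph{null} if $B\cdot\gamma=0$. The components of $f^*B$ are then null as well. Let $F$ be the ring of rational functions all of whose poles are null. The zeros of a nonzero $h\in F$ are also null, since $\mathrm{div}(h)\cdot\gamma=0$. So $F$ is a field, and $f^*F\subseteq F$. It is algebraically closed in $K(X)$, because the poles of a root of a monic polynomial are among the poles of the coefficients. It is not all of $K(X)$, because $A\cdot\gamma>0$. Take the factor defined by $F$. Considering the ratio of two general sections of a very ample multiple of $H$, we get (i).

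The divisors $D_j=(f^j)^*R$ have null components and are all defined over one finitely generated field $k$. Let $D_j^h$ be the part of $D_j$ dominating $W$. If (ii) fails, then the $D_j^h$ span an infinite-dimensional $\QQ$-vector space. But the class group of $X_k$ is finitely generated. So some integral combination $D$ of the $D_j$ is principal and has $D^h\neq0$. Write $D=\mathrm{div}(\varphi)$. Then $\varphi\in F=K(W)$, so no component of $D$ dominates $W$. This is a contradiction.
\end{proof}

\begin{definition}
A separable $f$ is \emph{essentially unramified} if $V=\bigcup_{j\geq0}f^{-j}(\mathrm{Supp}\,R)$ is a finite union of prime divisors.
\end{definition}

In that case $f^{-1}(V)\subseteq V$, and counting components gives $f^{-1}(V)=V$. If $W$ is a point in Proposition \ref{zero}, then $f$ is essentially unramified.

It remains to attach an eigenclass to a return system.

\begin{proposition}\label{eigen}
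Let $(X,f,x,C)$ be a return system of weight $\alpha$. Then $\alpha$ is a multiplier of $f$, and there is an $\alpha$-eigenclass $\gamma$. If $\alpha>1$, we can choose $\gamma$ so that $\sigma_*\pi^*H\cdot\gamma>0$ for every factor with $\dim W\geq1$ and every ample $H$ on $W$.
\end{proposition}

\begin{proof}
Put $\gamma_T=P_T^{N-1}/P_T^N\in\mathcal K$. Since $P_T\cdot\gamma_T=1$, a subsequence converges to some $\gamma_\infty\in\mathcal K$, and
\begin{equation}\label{eqsum}
\sum_{j\in\ZZ}w_j\alpha^{-j}A\cdot f^j_*\gamma_\infty\leq1 .
\end{equation}

Let $\xi$ be a nef class on an equivariant model $\sigma:X'\to X$, and lift the return system to $X'$. By Siu's inequality \cite[2.2.15]{Laz}, the class $\sigma^*P_T-t\xi$ is big whenever $t\geq0$ and $Nt\,(\sigma_*\xi\cdot\gamma_T)<1$. By density, a big class has nonnegative degree on $f'^j(C')$ for infinitely many $j$. Hence
\begin{equation}\label{eqsiu}
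\frac1{N\,(\sigma_*\xi\cdot\gamma_T)}\leq\limsup_{j\to\infty}\frac{P_T\cdot f^j_*C}{\xi\cdot f'^j_*C'} .
\end{equation}
By \eqref{eqgrowth}, $\limsup_j(P_T\cdot f^j_*C)/(j^a\alpha^j)$ is bounded independently of $T$.

First take $X'=X$ and $\xi=A$. We find that $A\cdot\gamma_T$ is bounded away from zero. So $\alpha$ is a multiplier by Lemma \ref{mixed}, and $\gamma_\infty\neq0$. By \eqref{eqsum} and Lemma \ref{linear}, the means of the $\alpha^{-i}f^i_*\gamma_\infty$ converge to an $\alpha$-eigenclass $\gamma$.

Now let $\alpha>1$, so that $a=0$, and take $\xi=\alpha^{-i}(f'^i)^*\pi^*H$ with $i\geq0$. The class $\pi_*C'$ is effective, nonzero and $\alpha$-bounded. So $\xi\cdot f'^j_*C'\geq c\alpha^j$, with $c>0$ independent of $i$ and $j$. By \eqref{eqsiu}, the numbers $\sigma_*\pi^*H\cdot\alpha^{-i}f^i_*\gamma_\infty$ are bounded away from zero uniformly in $i$. Averaging over $i$ finishes the proof.
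\end{proof}

\section{Characteristic zero}

In this section $K=\CC$. We first treat essentially unramified maps and deduce Theorem \ref{thmB}. We then prove the two parts of Theorem \ref{thmA}.

\subsection{Essentially unramified endomorphisms}

The cover in the next proof is modelled on the maximally quasi-\'etale covers of Greb, Kebekus and Peternell \cite{GKP}. Removing a totally invariant set lets us do without their klt hypothesis.

\begin{proposition}\label{etale}
If $f$ is essentially unramified, then a dense orbit meets every proper closed subset in a finite set.
\end{proposition}

\begin{proof}
On $X_0=X\setminus V$, the map $f$ is finite and \'etale in codimension one. Let $\Omega$ be the maximal extension of $K(X)$ that is unramified at the prime divisors of $X_0$, and put $G=\mathrm{Gal}(\Omega/K(X))$. By purity, $G$ is the profinite completion of $\pi_1((X_0)_\reg)$, so it is topologically finitely generated. The embedding $f^*$ extends to an automorphism $\theta$ of $\Omega$. Then $\iota(s)=\theta^{-1}s\theta$ defines an injection $G\to G$ with open image.

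For $y\in X_0(\CC)$, let $I_y\subseteq G$ be the inertia group, defined up to conjugacy. For suitable choices, $\iota(I_y)=I_{f(y)}\cap\iota(G)$. The group $I_y$ is the closure of the image of the fundamental group of the smooth part of a small neighbourhood of $y$. By local topological triviality \cite{Ver}, its conjugacy class is constant on the strata of a finite algebraic Whitney stratification. Also, $I_{y'}$ is conjugate to a subgroup of $I_y$ for $y'$ near $y$. Therefore
$$
X_1=\{y\in X_0\mid I_y\text{ is finite}\}
$$
is a dense Zariski open set with $f^{-1}(X_1)=X_1$.

Only finitely many conjugacy classes of groups $I_y$ occur. So some open normal subgroup, of index $n$ say, meets all the finite $I_y$ trivially. Let $H$ be the intersection of all open subgroups of index at most $n$. It is open and normal, and $\iota(H)\subseteq H$. Let $Y$ be the normalization of $X_1$ in $\Omega^H$. Since $\theta(\Omega^H)\subseteq\Omega^H$, the map $f$ lifts to a finite endomorphism of $Y$. All inertia groups of $\Omega$ over $Y$ are trivial, so this lift is \'etale.

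A dense orbit lies in $X_1$, and we lift it to $Y$. The DML conjecture holds for \'etale endomorphisms of quasi-projective complex varieties \cite[Theorem 1.3]{BGT10}. Hence the return sets of the orbit are finite unions of arithmetic progressions. By density, the return set to a proper closed subset contains no infinite progression.
\end{proof}

\begin{lemma}\label{lift}
In Proposition \ref{zero}, if $g$ is essentially unramified, then so is $f$.
\end{lemma}

\begin{proof}
We must control the prime divisors $B\subseteq X'$ that do not dominate $W$. Call them vertical. By equidimensionality, $\pi(B)$ is then a prime divisor. Let $m(B)$ be the ramification index of $B$ over $\pi(B)$. Writing $e$ for the ramification indices of $f'$ and $g$, we have
$$
e_{f'}(B)\,m(f'(B))=m(B)\,e_g(\pi(B)).
$$
Let $V_g$ be the totally invariant divisor attached to $g$. Consider the vertical $B$ with $m(B)>1$ or $\pi(B)\subseteq V_g$. There are finitely many, since the general fibre of $\pi$ is reduced. By the displayed identity, this set contains the vertical ramification divisors of $f'$ and is stable under taking components of preimages. Together with Proposition \ref{zero}(ii), this proves the lemma.
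\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
By Proposition \ref{etale}, it suffices to show that $f$ is essentially unramified. We use induction on $N$. If $N\leq1$, then $f$ is an automorphism.

Let $N\geq2$. The spectral radius of $f_*$ on the span of $\mathcal K$ is $\lambda_1(f)=\mu_1(f)\geq1$. The Perron--Frobenius theorem for cones gives a $\mu_1(f)$-eigenclass $\gamma$. If $R\cdot\gamma>0$, then $\mu_1(f)\in\Root\setminus\{1\}$ by Proposition \ref{positive} and Lemma \ref{root}, contrary to the hypothesis. So $R\cdot\gamma=0$, and we take the factor of Proposition \ref{zero}. The multipliers of $g$ are among those of $f$. Thus $g$ is essentially unramified by induction, and Lemma \ref{lift} applies.
\end{proof}

\subsection{Polarization}

\begin{proposition}\label{polar}
Let $(X,f,x,C)$ be a return system of weight $\alpha$ with $N\geq2$. Then $\alpha>1$, the variety $X$ is uniruled, and the operators $(\alpha^{-1}f^*)^j$, $j\in\ZZ$, are uniformly bounded on $\Num^1(X)_\RR$.
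\end{proposition}

\begin{proof}
We use induction on $N$. On a curve the weight is the degree of the map, and the boundedness assertion is trivial. Let $\gamma$ be given by Proposition \ref{eigen}.

Suppose that $R\cdot\gamma=0$, and take the factor of Proposition \ref{zero}. If $\dim W\geq1$, then Propositions \ref{zero}(i) and \ref{eigen} force $\alpha=1$. By induction $W$ is then a curve, and $\deg g=1$. So whatever $\dim W$ is, $g$ is an automorphism. By Lemma \ref{lift}, $f$ is essentially unramified, which contradicts Proposition \ref{etale}.

Hence $R\cdot\gamma>0$. By Proposition \ref{positive}, $\alpha>1$ and $X$ is uniruled. Take the factor given there. By induction, the powers of $\alpha^{-1}g^*$ are bounded on $\Num^1(W)_\RR$. Put $u=\alpha^{-1}f^*$. Let $E\subseteq\Num^1(X)_\RR$ be the subspace of classes that are numerically trivial on a general fibre. It is spanned by Cartier divisors.

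We claim that $(u^jD)_{j\in\ZZ}$ is bounded for every Cartier divisor $D\in E$. A general fibre is normal and rationally chain connected, so its Albanese variety and its $\Pic^0$ vanish. Thus $D$ is torsion on every general fibre. Since $K$ is uncountable, semicontinuity shows that a multiple of $\sigma^*D$ is trivial on the generic fibre. This multiple is linearly equivalent to a divisor whose support does not dominate $W$. So there is an ample $H$ on $W$ for which both classes $\pi^*H\pm\sigma^*D$ are pseudo-effective; if $W$ is a point, this says $D\equiv0$. Apply $(\alpha^{-1}f'^*)^j$. The images of $\pi^*H$ stay bounded, and the pseudo-effective cone is preserved and contains no line. The claim follows.

The curves in a general fibre are $\alpha$-bounded, so the $u$-stable subspace $V_\alpha^\perp$ lies in $E$. Hence the powers of $u$ are bounded on $V_\alpha^\perp$. They are also bounded on the quotient $\Num^1(X)_\RR/V_\alpha^\perp$, which is dual to $V_\alpha$. It follows that $\|u^j\|=O(1+|j|)$. Lemma \ref{linear}, applied to the nef cone, shows that $\|u^j\|$ is bounded.
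\end{proof}

\subsection{Rationality of the curve}

We need a variant of Poonen's interpolation argument \cite{Poo}. An infinite backward orbit takes the place of \'etaleness; compare the study of $p$-adic attractors in \cite{Xie25}.

\begin{lemma}\label{padic}
Let $p\geq3$, and let $f$ be an endomorphism of a projective $\ZZ_p$-scheme $\mathcal X$. Let $y\in\bigcap_{m}f^m(\mathcal X(\ZZ_p))$. Then the return set of $y$ to any closed subset of $\mathcal X_{\QQ_p}$ is a finite union of arithmetic progressions.
\end{lemma}

\begin{proof}
Embed $\mathcal X$ in $\PP^n_{\ZZ_p}$. We may replace $f$ by an iterate, provided that we also treat the points $f^i(y)$, which satisfy the same hypothesis. So assume that $f$ fixes every periodic point of the finite set $\mathcal X(\ZZ/p^2)$. By compactness there are $y_j\in\mathcal X(\ZZ_p)$ with $y_0=y$ and $f(y_{j+1})=y_j$. Their reductions modulo $p^2$ are periodic, so they are all equal and fixed.

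Take affine coordinates $t$ centred at $y$. On the points congruent to $y$, the map $f$ is given by some $\Phi\in\ZZ_p[[t]]^n$ with $\Phi(0)\equiv0\pmod{p^2}$. Then $\Psi(v)=\Phi(pv)/p$ lies in $\ZZ_p\langle v\rangle^n$ and is linear modulo $p$. After a further iteration, depending only on $n$ and $p$, we have $\Psi\circ\Psi\equiv\Psi\pmod p$. So the operator $\mathcal T\varphi=\varphi\circ\Psi$ on $\ZZ_p\langle v\rangle$ satisfies $\mathcal T^2\equiv\mathcal T\pmod p$. Since $\Psi^j$ sends $y_j$ to $y$,
$$
\big((\mathcal T-1)^j\varphi\big)(y)=\big((\mathcal T^2-\mathcal T)^j\varphi\big)(y_j)\in p^j\ZZ_p .
$$
As $p^j/j!\to0$, the function $\varphi(f^s(y))=\sum_j\binom sj((\mathcal T-1)^j\varphi)(y)$ is a convergent power series in $s\in\ZZ_p$. By Strassman's theorem it vanishes identically or has finitely many zeros. Apply this to the equations of the closed subset.
\end{proof}

\begin{proposition}\label{rational}
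In a return system with $N\geq2$, the curve $C$ is rational.
\end{proposition}

\begin{proof}
Let $S_0=\{n\mid x_n\in C\}$ and $C_0=C$. By the pigeonhole principle there are infinite sets $S_0\supseteq S_1\supseteq\cdots$ and irreducible curves $C_m$ such that $f(C_{m+1})=C_m$ and $x_{n-m}\in C_m$ for all $n\in S_m$.

Let $k$ be a finitely generated field of definition of the return system. Each $C_m$ is the closure of a set of $k$-points, so it is defined over $k$. By Faltings' theorem over finitely generated fields \cite{Fal}, its normalization $\Gamma_m$ has genus at most one. If $C$ is not rational, then every $\Gamma_m$ has genus one. Let $\rho_m:\Gamma_m\to\Gamma_0$ be induced by $f^m$. Its degree $D_m$ is a product of integers that are at most $\deg f$.

Spread out $X$ and $f$ over a finitely generated ring with fraction field $k$. Embed this ring in $\ZZ_p$ for some prime $p>\max(2,\deg f)$, using \cite[Lemma 3.1]{Bel}. Choose origins on the $\Gamma_m$, and let $O$ be an open pro-$p$ subgroup of $\Gamma_0(\QQ_p)$. By the dual isogeny, $\rho_m(\Gamma_m(\QQ_p))$ is a coset of a subgroup containing $D_m\Gamma_0(\QQ_p)$. Since $p\nmid D_m$, it is a union of cosets of $O$.

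Choose $n_m\in S_m$ such that $x_{n_m}$ is a smooth point of $C$ and $x_{n_m-m}$ is a smooth point of $C_m$. Then $x_{n_m}\in\rho_i(\Gamma_i(k))$ for all $i\leq m$. One coset of $O$ contains $x_{n_m}$ for infinitely many $m$. This coset lies in $\rho_i(\Gamma_i(\QQ_p))$ for every $i$. So some point of the orbit lies in $f^i(X(\QQ_p))$ for every $i$. By Lemma \ref{padic}, $S_0$ contains an infinite arithmetic progression. This contradicts the density of the orbit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Here $X$ need not be normal. Lift the orbit to the normalization $X^\nu$, and choose a curve above $C$ containing infinitely many of its points. This gives a return system, of weight $\alpha$ say. By Proposition \ref{rational}, $C$ is rational. By Proposition \ref{polar} and Lemma \ref{root}, $\alpha>1$ and $\alpha\in\Root$.

The powers of $u=\alpha^{-1}f^*$ are bounded on $\Num^1(X)_\RR\subseteq\Num^1(X^\nu)_\RR$. So there is $c>0$ such that $u^jA-cA$ is nef for all $j$. Averaging gives an ample real class $H$ with $f^*H\equiv\alpha H$. Choose $n$ with $\alpha^n\in\ZZ$. The $\alpha^n$-eigenspace of $(f^n)^*$ is defined over $\QQ$ and meets the ample cone. This proves (i).

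The function field of the maximal rationally connected quotient of a resolution of $X$ is stable under $f^*$. Let $W$ be the corresponding factor of $X^\nu$, and suppose that $\dim W\geq1$. Then $W$ is not uniruled, by \cite{GHS}. But $W$ carries a return system whose curve is rational. If $\dim W=1$, this curve is $W$. If $\dim W\geq2$, then $W$ is uniruled by Proposition \ref{polar}. Both cases are contradictory, so $X$ is rationally connected.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Suppose that a return set to an irreducible curve $C$ is not a finite union of arithmetic progressions. Discard an initial segment of the orbit and split the rest into residue classes with irreducible closures. A class whose closure has dimension at most one meets $C$ finitely or cofinitely often. So for some iterate $f^n$ there is an invariant variety $Y$ of dimension at least two, with a dense $f^n$-orbit that meets $C$ infinitely often. By Theorem \ref{thmA}, $C$ is rational and $Y$ is rationally connected. This proves (i) and (ii).

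For (iii), pass to the normalization of $Y$ and to a polarized iterate. By \cite[Lemma 2.3]{NZ}, we can make the polarizing relation a linear equivalence. By \cite[Corollary 2.2]{Fak}, the map then extends to an endomorphism of an ambient projective space. This gives a counterexample of the stated form.
\end{proof}

\section{Arbitrary characteristic}

In this section we prove Theorem \ref{thmC}. Proposition \ref{etale} is no longer available, and we replace it by a count of sections. We differentiate sections along curves, in the spirit of \cite{ELN}, and count their initial monomials as in the theory of Okounkov bodies \cite{LM}.

Let $s$ be a nonzero section of a line bundle $L$ on $X$. Let $Z$ be an irreducible curve meeting $X_\reg$, with normalization $\Gamma$, and let $m$ be the multiplicity of $s$ along $Z$. The $m$-th Taylor term of $s$ is a nonzero section $d^ms$ of the pull-back of $\mathrm{Sym}^m\Omega_X\otimes L$ to the part of $\Gamma$ over $X_\reg$.

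\begin{lemma}\label{zeros}
The number of zeros of $d^ms$, counted with multiplicity, is at most $L\cdot Z+c_0m\,A\cdot Z$. Here $c_0$ depends only on $X$ and $A$.
\end{lemma}

\begin{proof}
Embed $X$ in $\PP^n$ by $A$, with homogeneous coordinate ring $\mathcal S$. Given a smooth point, choose coordinates with $z_0\neq0$ there, and $n-N$ homogeneous equations of $X$ whose Jacobian determinant in $z_{N+1},\dots,z_n$ is nonzero there. Let $J$ be $z_0$ times this determinant. Substitute
$$
z_0\mapsto z_0,\qquad z_i\mapsto z_i+J^2\varepsilon_i\ \ (1\leq i\leq N),\qquad z_i\mapsto z_i+J\zeta_i\ \ (i>N)
$$
into these equations. After multiplication by the adjugate matrix and division by $J^2$, they can be solved recursively for $\zeta_i\in(\varepsilon)\mathcal S[[\varepsilon]]$. The substitution then kills every equation of $X$, as one checks after inverting $J$. So it defines a homomorphism $\mathcal S\to\mathcal S[[\varepsilon]]$, which is homogeneous if $\deg\varepsilon_i=1-2\deg J$.

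Put $c=2\deg J-1$. The linear part of this homomorphism consists of $N$ vector fields $\partial_i$ twisted by $cA$, which form a basis at the given point. By localizing, we get homomorphisms $\mathcal O_{X,y}\to\mathcal O_{X,y}[[\varepsilon]]$ at every $y\in X$, singular or not. The form $d^ms(\sum\varepsilon_i\partial_i)$ is the part of degree $m$ of the image of $s$, restricted to $\Gamma$. So its coefficients are sections of $L+cmA$ that are regular on all of $\Gamma$.

Finitely many of these constructions give a basis at every point of $X_\reg$. Choose one that does so at the generic point of $Z$. Then some coefficient is nonzero, and it vanishes at least where $d^ms$ does. Take $c_0$ to be the largest $c$.
\end{proof}

\begin{proposition}\label{repeat}
Let $(X,f,x,C)$ be a return system of weight $\alpha>1$ with $N\geq2$. If $f$ is essentially unramified, then $\alpha$ occurs at least twice among the multipliers.
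\end{proposition}

\begin{proof}
Put $U=X_\reg\setminus V$. By purity, $f^{-1}(U)\to U$ is finite \'etale, and so $f^{-1}(U)\subseteq U$. The dense orbit therefore lies in $U$.

\emph{Step 1.} Let $Z$ be an $\alpha$-bounded curve, and let $y\in\Gamma$ lie over $U$. We claim that, for all $L$ and $s$ as above,
\begin{equation}\label{eqorder}
\mathrm{ord}_y(d^ms)\leq L\cdot Z .
\end{equation}
Let $Z_i$ be a component of $f^{-i}(Z)$ dominating $Z$, of degree $D_i$ over it. Since $f^i$ is \'etale over $U$, the section $(f^i)^*s$ has multiplicity $m$ along $Z_i$. Its $m$-th Taylor term vanishes to order $\mathrm{ord}_y(d^ms)$ at each of the $D_i$ points above $y$. We have $Z_i\equiv D_if_*^{-i}Z$, so $A\cdot Z_i\leq cD_i\alpha^{-i}$. Lemma \ref{zeros} gives
$$
D_i\,\mathrm{ord}_y(d^ms)\leq D_i\,L\cdot Z+c_0mcD_i\alpha^{-i}.
$$
Divide by $D_i$ and let $i\to\infty$ to get \eqref{eqorder}.

\emph{Step 2.} Choose $n'<n$ such that $x_{n'}$ and $y=x_n$ are smooth points of $C$. The curve $C'=f^{n-n'}(C)$ is $\alpha$-bounded and has a smooth branch at $y$. It differs from $C$, because the orbit is dense. Choose formal coordinates $t,u_1,\dots,u_{N-1}$ at $y$ in which the two branches are
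$$
\{u_1=\dots=u_{N-1}=0\}\quad\text{and}\quad\{u_1=t^\ell,\ u_2=\dots=u_{N-1}=0\},
$$
with $\ell\geq1$. Give $t$ weight $1$ and each $u_i$ weight $\ell$. The \emph{initial form} of a section is its part of lowest weight.

Let $s$ be a nonzero section of $L$, with multiplicity $m$ along $C$. Every monomial of $s$ has degree at least $m$ in the $u_i$. By \eqref{eqorder}, some monomial has weight at most $\ell m+L\cdot C$. So the initial form has degree at most $L\cdot C$ in $t$. Likewise, in the coordinates $t,u_1-t^\ell,u_2,\dots$, it has degree at most $L\cdot C'$ in $t$.

Let $Q(t,u_1)\neq0$ be the coefficient in the initial form of a monomial in $u_2,\dots,u_{N-1}$, and let $\omega$ be its weight. Then $Q$ is divisible by $u_1^b(u_1-t^\ell)^{b'}$, where $\ell b\geq\omega-L\cdot C$ and $\ell b'\geq\omega-L\cdot C'$. Since $\ell b+\ell b'\leq\omega$, we get $\omega\leq L\cdot(C+C')$.

\emph{Step 3.} Let $v(s)\in\ZZ_{\geq0}^N$ be the exponent of the lexicographically smallest monomial in the initial form. This is a valuation, and it takes exactly $h^0(L)$ values on the nonzero sections of $L$. Let $P$ be an ample line bundle, and put $\delta=P\cdot(C+C')$. By Step 2, the values on sections of $kP$ have their first two coordinates in $[0,k\delta]$.

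Fix a multiple $B$ of $A$ having sections with initial forms $1$, $t$ and $u_1$. For a positive integer $\tau$, the values on sections of $k\tau B$ include all $(i,j,0,\dots,0)$ with $i,j\geq0$ and $i+j\leq k\tau$. Those with $i$ and $j$ divisible by $k\delta+1$ give disjoint translates of the value set of $kP$ inside that of $k(P+\tau B)$. Letting $k\to\infty$, we obtain
\begin{equation}\label{eqvol}
(P+\tau B)^N\geq\tfrac12(\tau/\delta)^2P^N .
\end{equation}
By homogeneity and continuity, this holds for all ample real classes $P$ and all $\tau>0$.

Now take $P=P_T$. Then $\delta$ is bounded independently of $T$, because $C$ and $C'$ are $\alpha$-bounded. Suppose that $\alpha$ occurs at most once, and put $\tau=e^{\eta T}$ with $\eta$ as in Lemma \ref{mixed}. That lemma gives $(P_T+\tau B)^N\leq e^{o(T)}\tau P_T^N$. This contradicts \eqref{eqvol} for large $T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
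Suppose the conclusion fails. After normalization we get a return system, of weight $\alpha$ say. By Proposition \ref{eigen}, $\alpha$ is a multiplier. It lies in $\Root$, by Lemma \ref{root} if $\alpha>1$ and trivially otherwise. So by hypothesis, $\alpha$ is simple and greater than $1$. Let $\gamma$ be given by Proposition \ref{eigen}.

Suppose $R\cdot\gamma=0$. By Propositions \ref{zero}(i) and \ref{eigen}, the base $W$ in Proposition \ref{zero} is a point. So $f$ is essentially unramified, and Proposition \ref{repeat} contradicts the simplicity of $\alpha$.

Suppose $R\cdot\gamma>0$, and take the factor of Proposition \ref{positive}. All curves in $\sigma(X_w)$ are $\alpha$-bounded. So for some $c$, the classes $c\alpha^nA-A_n$ and $cA_n-\alpha^nA$ are nef on $\sigma(X_w)$ for all $n$. Hence the relative degrees are $\alpha^i$, and they contribute $N-\dim W\geq1$ multipliers equal to $\alpha$. If $W$ is a point, this gives $N\geq2$ of them. Otherwise $W$ carries a return system of weight $\alpha$. Then $\alpha$ is also a multiplier of $g$, by Proposition \ref{eigen} if $\dim W\geq2$, and because $\alpha=\deg g$ if $W$ is a curve. By the product formula, $\alpha$ is again a repeated multiplier of $f$. This contradiction finishes the proof.
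\end{proof}

\section{An example and the remaining cases}

The following separable variant of \cite[Example 5.4]{XY} shows that Theorem \ref{thmC} needs the simplicity hypothesis.

\begin{example}\label{example}
Let $p$ be odd and $K=\overline{\mathbb F_p(t)}$. Consider $f(y,z)=(y^p+y,\,z^p-z)$ on $\PP^1\times\PP^1$, with starting point $(t,t)$ and the curve $C:\ y-z=2t$. The map is separable, and $\mu_1=\mu_2=p$. Let $\phi$ be the $p$-th power map. The $n$-th iterate lies on $C$ exactly when $(\phi+1)^n-(\phi-1)^n=2$ in $\mathbb F_p[\phi]$. For $n=p^en'$ with $p\nmid n'$, the left side has leading term $2n'\phi^{p^e(n'-1)}$. So the return set is $\{p^e\mid e\geq0\}$. It is not a finite union of arithmetic progressions, which forces the orbit to be dense.
\end{example}

In characteristic zero, Corollary \ref{cor}(iii) isolates what is left of the DML conjecture for curves on projective varieties. Our method does not reach that case, because on $\PP^N$ the quotient in Proposition \ref{positive} is a point. In positive characteristic, we have not shown that all the multipliers must coincide. For inseparable maps, and for weight one, we do not improve on \cite[Theorem 1.1]{XY}.

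\begin{question}
Let $\mathrm{char}(K)>0$, and let $f$ be a surjective endomorphism of a projective variety with $\mu_1(f)\neq\mu_N(f)$. Does every dense orbit meet every curve in a finite set?
\end{question}

\end{document}
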